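# Minimal obstructions to Helly circular-arc graphs and to circular-arc graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all minimal forbidden induced subgraphs of Helly circular-arc graphs: there are two explicit families and twelve sporadic graphs. We then consider the same problem for circular-arc graphs, open since the 1960s. We prove that all large minimal non-circular-arc graphs lie in one explicit family or in one of finitely many periodic one-parameter families. This identifies all but a bounded number of them of each order, and reduces the full list to a finite computation.

## 1. Introduction

A *circular-arc* (CA) graph is the intersection graph of arcs of a circle. It is *Helly circular-arc* (HCA) if the arcs can be chosen so that every clique has a common point. The problem of listing the minimal non-CA graphs goes back to Hadwiger, Debrunner and Klee [8]. The best previous results on this problem and its Helly version are as follows.

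- Joeris, Lin, McConnell, Spinrad and Szwarcfiter [10] characterized HCA graphs among CA graphs by *obstacles*. Safe [14] found the minimal ones, and solved the Helly problem for graphs with no claw and no 5-wheel.
- Cao, Grippo and Safe [2] solved the problem for the subclass of normal HCA graphs.
- Trotter and Moore [16] listed the co-bipartite minimal non-CA graphs.
- Cao and Krawczyk [4] solved both problems for chordal graphs, and announced the $C_4$-free CA case in [3].
- Francis, Hell and Stacho [5] characterized CA graphs by forbidden pairs of walks in an auxiliary graph.

Both general problems are stated as open in [3], and the Helly problem is the question left open in [14].

### Results

Two vertices *touch* if they are equal or adjacent. Otherwise they *miss* each other. A *hole* is an induced cycle of length at least four.

A **ring** has a *rim* of $n\ge4$ vertices $x_1,\dots,x_n$ in cyclic order. Each consecutive pair is an edge or a non-edge, called a *gap*, and the rim has no other edges. Each gap has one *guard*, a further vertex adjacent to all rim vertices except the two ends of that gap. The guards form a clique. A rim vertex incident with no gap is *inner*.

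- An **apex ring** is a ring with one more vertex, the *apex*, adjacent exactly to the guards.
- A **closed ring** is a ring with zero or more *extra guards* added to the clique of guards. On the rim, each extra guard misses exactly one vertex or exactly the two ends of an edge. Every rim vertex must be missed by some guard, and each extra guard must miss a rim vertex that no other guard misses.

Apex rings include $C_n+K_1$ (no gaps), the *net* ($n=4$, one gap), *tent* $+K_1$ ($n=4$, two consecutive gaps), and the chordal $\otimes$-graphs of [4]. The *domino* is the ring with $n=4$ and two opposite gaps. It is closed.

The twelve **sporadic graphs** are:

1. the three graphs formed by three internally disjoint paths between two vertices, with lengths $(2,2,2)$, $(2,2,3)$ or $(2,3,3)$;
2. the *long claw*, which is $K_{1,3}$ with every edge subdivided once;
3. the joins of $C_4$ and of $C_5$ with two nonadjacent vertices;
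4. the 4-wheel and the 5-wheel, each with a pendant vertex attached to each of two nonadjacent vertices;
5. *umbrella* $+K_1$, where the umbrella is $P_5$ with a dominating vertex added and then a pendant vertex attached to the middle of the path;
6. the graph $J_3$, with a clique $\{d,f_1,f_2,f_3\}$ and vertices $y_i,z_i$ $(i=1,2,3)$, where $N(z_i)=\{f_j:j\ne i\}$ and $N(y_i)=N(z_i)\cup\{d\}$;
7. the graphs $J_2$ and $J_2'$. For $J_2$, take the same construction with $i=1,2$, and add a path $dxw$ whose new vertices $x,w$ are adjacent to $f_1,f_2$. For $J_2'$, also add the edges $wz_1,wz_2$.

**Theorem 1.** *The minimal non-HCA graphs are exactly the closed rings, the apex rings with an inner vertex, and the twelve sporadic graphs.*

A **strand** consists of two cliques $\{l_1,\dots,l_k\}$ and $\{r_1,\dots,r_k\}$, joined in one of two ways. Both patterns occur in the list of [16].

- *Antipath:* $l_j$ misses $r_i$ exactly when $j\in\{i,i+1\}$.
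- *Staircase:* $l_j$ misses $r_i$ exactly when $j\le i$ and $j\ne i-1$.

A **$c$-template** $T$ specifies a type of strand and a graph on at most $c$ further vertices. For each further vertex it specifies the adjacencies to the $l_i,r_i$ with the first $c$ and last $c$ indices. It also specifies whether that vertex is adjacent to all or none of the remaining $l_i$, and to all or none of the remaining $r_i$. Thus $T$ defines one graph $T(k)$ for each $k>2c$. There are finitely many $c$-templates.

**Theorem 2.** *There are a computable constant $c$ and, for each $c$-template $T$, an ultimately periodic set $A_T$ computable from $T$, with the following property. A graph with more than $5c$ vertices is minimal non-CA if and only if it is an apex ring or a graph $T(k)$ with $k\in A_T$.*

**Corollary 3.** *All but $O(1)$ of the minimal non-CA graphs on $n$ vertices are apex rings, and each exception becomes co-bipartite after deleting $O(1)$ vertices. The number of minimal non-CA graphs on $n$ vertices is $(1+o(1))\,\varphi^{n-1}/(2n)$, where $\varphi=(1+\sqrt5)/2$.*

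Theorem 1 is a complete list. Theorem 2 leaves a finite computation, namely the small graphs and the sets $A_T$. We have not carried it out, and our constant is too large for brute force.

## 2. Halves and rings

Let $\Omega$ be the set of maximal cliques of $G$. For a vertex $v$ put
$$v^+=\{K\in\Omega:v\in K\},\qquad v^-=\Omega\setminus v^+.$$
These sets are the **halves** of $G$. We call $v$ a *name* of the *positive* half $v^+$ and of the *negative* half $v^-$. We write $h^*=\Omega\setminus h$, and $S^*=\{h^*:h\in S\}$ for a set $S$ of halves. Using complementary arcs in this way follows McConnell [12] and [5].

A vertex $x$ is *inside* $h$ if $x^+\subseteq h$. So $x$ is inside $v^-$ exactly when it misses $v$, and inside $v^+$ exactly when $N[x]\subseteq N[v]$. Every half is the union of the sets $x^+$ with $x$ inside it. Hence $h\cap g\neq\emptyset$ exactly when some vertex inside $h$ touches some vertex inside $g$. Such a pair of vertices is a *witness*.

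In a ring, the maximal cliques of the rim occur in cyclic order. Two consecutive ones share an inner vertex $x$ or are separated by a gap with guard $v$. Call the corresponding half $x^+$ or $v^-$ a *link*. Distinct links intersect exactly when they are consecutive. Every ring except the domino has at least three links.

**Lemma 4.** *Let $h_1,\dots,h_k$, $k\ge4$, be halves such that two of them intersect exactly when they are cyclically consecutive. If $z^+$ is disjoint from all of them, then $G$ contains an induced apex ring with at least four links.*

*Proof.* Choose such a sequence, with names $v_i$, having the fewest negative halves. Choose a witness $b_i,a_{i+1}$ for each pair $h_i,h_{i+1}$. Take $a_i=b_i=v_i$ when $h_i$ is positive. Take $b_i=a_{i+1}$ when both halves are negative and some vertex is inside both.

Let $h_i$ be negative. If $a_i^+$ met $h_{i+1}$, it could replace $h_i$. So it does not, and similarly $b_i^+$ is disjoint from $h_{i-1}$. If $a_i$ touched $b_i$, the two halves $a_i^+,b_i^+$ could replace $h_i$. So $a_i$ misses $b_i$.

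Therefore $a_1,b_1,\dots,a_k,b_k$, with repetitions merged, is a rim with the $k$ maximal cliques $\{b_i,a_{i+1}\}$. Its gaps are the pairs $a_i,b_i$ with $h_i$ negative. By our choices, no other rim vertex is inside such an $h_i$, so $v_i$ is a guard for this gap. Finally, $z$ misses the rim, and $z^+\subseteq v_i^+$ for every guard $v_i$. So $z$ and the guards form a clique. ∎

**Lemma 5.** *Deleting any vertex from a closed ring, or any vertex other than the apex from an apex ring, leaves an HCA graph. A ring with an inner vertex is HCA. Every ring other than the domino is CA.*

*Proof.* On $\mathbb R/n\mathbb Z$, give $x_i$ the arc $[i-\frac12,i+\frac12]$, shortened by $\frac14$ on each side where there is a gap. For a guard, remove from the circle the arcs of the undeleted rim vertices it misses, together with the space between them. Each clique containing a rim vertex then has a common point of the form $i$ or $i+\frac12$.

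It remains to find a point in all guard arcs. If the apex is present, this point must avoid the rim arcs, and it serves as the arc of the apex.

- If $x_i$ was deleted, take $i$.
- If the guard of a gap was deleted, take the midpoint of the gap.
- If an extra guard was deleted, take $i$, where $x_i$ was missed only by that guard.
- In a ring with an inner vertex $x_i$, take $i$.

For the last assertion, two guard arcs of a ring are disjoint only in the domino. ∎

## 3. Proof of Theorem 1

A *Tucker cycle* consists of halves $h_1,\dots,h_k$, $k\ge3$, and distinct $K_0,\dots,K_k\in\Omega$ such that, among these cliques, $h_i$ contains exactly $K_i$ and $K_{i+1}$. Here $K_{k+1}=K_1$. A *Tucker claw* consists of four halves whose traces on six maximal cliques are $\{1,2\},\{3,4\},\{5,6\},\{1,3,5\}$. We use two known results.

**(T)** *A graph is HCA if and only if it has no Tucker cycle and no Tucker claw.*

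This combines Gavril's circular-ones characterization [7] with the circular form [15] of Tucker's theorem [17].

**(S)** *A graph with a Tucker cycle of negative halves contains an induced closed ring, net, $C_4+K_1$, $K_{2,3}$, or one of the two joins in item 3.*

This is Safe's theorem [14] in our terminology. The names and witnesses of such a cycle form an obstacle. Safe proves that every obstacle contains an essential obstacle, $C_4+K_1$, $K_{2,3}$, $\overline{C_5+K_2}$, or one of the three closed rings with two guards (the domino, $G_3$ and $\overline{C_6}$). Listing the witnesses of an essential obstacle cyclically gives a rim whose guards are the core vertices. So an essential obstacle is a closed ring, unless it has only three witnesses, in which case it is the net or $\overline{3K_2}$.

### 3.1 Every non-HCA graph contains a listed graph

An apex ring without an inner vertex contains a closed ring. So suppose that $G$ contains no closed ring, apex ring or sporadic graph. By (S), it has no Tucker cycle of negative halves. We exclude the remaining configurations in (T).

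**Step 1. There is no vertex $d$ with three pairwise disjoint halves that each meet both $d^+$ and $d^-$.**

Choose three such halves with the smallest number $t$ of negative ones. For a negative one $f_i^-$, no vertex inside it has a positive half meeting both $d^+$ and $d^-$. So there are $y_i,z_i$ inside $f_i^-$ with $y_i$ inside $d^+$ and $z_i$ inside $d^-$. The names $x_j$ of the positive ones are neighbours of $d$, each with a neighbour missing $d$. Let $W$ be a minimal set of vertices missing $d$ that contains a neighbour of every $x_j$.

Disjointness determines most adjacencies:

- The vertices $x_j,y_i,z_i$ are independent.
- The vertex $f_i$ is adjacent to all other chosen vertices except $y_i,z_i$.
- The vertex $y_i$ is adjacent to $d$ and misses $W$.

*Case $t=3$.* We obtain $J_3$.

*Case $t=2$.* Here $W=\{w\}$. We obtain $J_2$ or $J_2'$ unless $w$ is adjacent to exactly one $z_i$, say $z_1$. Then $y_1,d,x_1,w,z_1$ is a rim with guard $f_1$ and apex $z_2$.

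*Case $t=1$.* If $W=\{w\}$, we obtain $C_4+K_1$ when $z_1$ misses $w$, and otherwise the 4-wheel with two pendants. If $W=\{w_1,w_2\}$, with $w_j$ adjacent to $x_j$, we obtain the following, up to symmetry.

| Neighbours of $z_1$ in $W$ | $w_1$ misses $w_2$ | $w_1w_2$ is an edge |
|---|---|---|
| none | umbrella $+K_1$ | $C_5+K_1$ |
| $w_1$ | rim $z_1,w_1,x_1,d,y_1$, guard $f_1$, apex $w_2$ | 5-wheel with two pendants |
| both | hole $z_1w_1f_1w_2$ and isolated $y_1$ | tent $+K_1$, after deleting $d$ |

*Case $t=0$.* If $|W|=1$, we obtain $K_{2,3}$. If $|W|=2$, the two neighbourhoods among the $x_j$ are, up to symmetry, $\{x_1,x_2\},\{x_3\}$ or $\{x_1,x_2\},\{x_2,x_3\}$. The first gives $C_4+K_1$ or the $(2,2,3)$ graph. The second gives a closed ring with two guards. If $|W|=3$, then according as $W$ spans $0,1,2,3$ edges we find the long claw, $C_5+K_1$, the $(2,3,3)$ graph or the net.

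**Step 2. There is no Tucker cycle of length three.**

Such a cycle amounts to a triangle $abc$ and four maximal cliques whose traces on it are all its odd subsets or all its even subsets. The odd case is a Tucker cycle of negative halves, so it does not occur.

In the even case there is a vertex $a'$ that misses $a$ and is adjacent to $b,c$. There are likewise vertices $b',c'$, and a maximal clique $K$ disjoint from $\{a,b,c\}$. We have:

(∗) Every maximal clique containing such a vertex $a'$ contains $b$ or $c$, and symmetrically.

Otherwise that clique, together with maximal cliques through $a'bc$, $abc'$ and $ab'c$, gives the odd case for the triangle $a'bc$.

Suppose a vertex $z$ misses $a,b,c$. By (∗) it misses $a',b',c'$. We obtain tent $+K_1$ if $a',b',c'$ are independent, and $C_4+K_1$ otherwise. So no such vertex exists.

By (∗), no vertex of $K$ misses exactly one of $a,b,c$. Each of $a,b,c$ is missed by some vertex of $K$. So, up to symmetry, $K$ contains $y,z$ whose only neighbours in the triangle are $a$ and $c$, respectively. By (∗), $y$ misses $a'$, $z$ misses $c'$, and $b'$ misses $y$ or $z$, say $y$. Also $a'$ misses $c'$, since otherwise the cliques $abc$, $ay$, $cz$, $ba'c'$ give the odd case.

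If $b'$ were adjacent to $z$ or $a'$, the halves $b^+,b'^+,y^+$ would contradict Step 1 with $d=a$. So $b'$ misses $z$ and $a'$, and symmetrically it misses $c'$. Now $c',b,a',z,y$ is the rim of an apex ring with apex $b'$. Its possible gaps $a'z$ and $yc'$ have guards $a$ and $c$.

**Step 3. There is no Tucker claw.**

Let $h_1,h_2,h_3,h_4$ be one. The halves $h_1,h_2,h_4$ realize six membership patterns. A clique in $h_1\cap h_2$ would give a seventh, and so complete a parity class of patterns, contrary to Step 2. Thus $h_1,h_2,h_3$ are pairwise disjoint, contrary to Step 1.

**Step 4. There is no Tucker cycle.**

Choose a shortest one and, subject to that, one with the fewest positive halves. Then $k\ge4$.

No clique $K$ lies in every $h_i$. For $k\ge5$, the halves $h_1,h_3,h_4$ and the cliques $K,K_1,K_3,K_5$ would contradict Step 2. For $k=4$, complement $h_2$ and $h_4$. The patterns of $K,K_0,\dots,K_4$ become the six vectors of weight two, so by symmetry any of them can play the role of $K_0$. Any other pattern has three equal coordinates and contradicts Step 2. The four names are pairwise adjacent. Taking a maximal clique through them as $K_0$ gives a Tucker cycle of negative halves, a contradiction.

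Nonconsecutive $h_i$ are disjoint. Indeed, suppose $K$ lies in two of them. A maximal run of halves avoiding $K$, together with the two halves bordering it, is a shorter Tucker cycle closed by $K$.

Similarly:

(∗∗) A half avoiding $K_0$ that contains three of $K_1,\dots,K_k$ contains all of them.

Otherwise take a maximal run of cliques $K_i$ avoiding the half. The halves meeting this run, together with the given half, form a shorter Tucker cycle.

Some $h_i$ is positive, say $h_i=v^+$. Choose $z\in K_0$ missing $v$, so that $z^-\supseteq h_i$. Since $z^-$ cannot replace $h_i$, it contains a third $K_j$, and hence all of $K_1,\dots,K_k$.

Suppose $K\in z^+\cap h_j$. If $K$ also lies in a neighbouring half, substitute it for the clique these two halves share. This contradicts (∗∗). Otherwise $h_{j-1},h_{j+1},z^+,h_j$ is a Tucker claw on $K_{j-1},K_j,K_{j+1},K_{j+2},K,K_0$. So $z^+$ is disjoint from every $h_j$, and Lemma 4 gives an apex ring, a contradiction.

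By (T), $G$ is HCA.

### 3.2 Every listed graph is minimal non-HCA

In a closed ring or apex ring with at least three links, the links form a Tucker cycle. For $K_1,\dots,K_k$, extend each maximal clique of the rim by the guards adjacent to all of it. For $K_0$, take all guards, with the apex if there is one. The domino has a Tucker claw as in Step 1. Minimality follows from Lemma 5.

The joins in item 3 are not HCA [14]. The other sporadic graphs contain the configuration of Step 1 that produced them, and hence a Tucker claw. It remains to check their vertex-deleted subgraphs.

*Items 1 and 2.* These subgraphs are interval graphs or holes with pendant vertices.

*Item 3.* They are wheels or the join of $P_4$ with two nonadjacent vertices $p,q$. If $e_1,e_2,e_3$ are the edges of $P_4$, use the cyclic order of cliques $pe_1,pe_2,pe_3,qe_3,qe_2,qe_1$.

*Item 4.* Deleting the hub leaves a hole with pendants. Deleting a vertex of the hole leaves an interval graph. A wheel with one pendant is HCA: put the pendant edge between the two triangles at its attachment.

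*Item 5.* The umbrella is HCA in the same way, and its proper induced subgraphs are interval graphs.

*Items 6 and 7.* Write $Y_i=N[y_i]$ and $Z_i=N[z_i]$. Let $Q$ be the remaining maximal clique through $d$, and let $R=\{x,w,f_1,f_2\}$. In each cyclic order below, the cliques through every vertex but one are consecutive.

| Graph | Cyclic order | Exception | Deletions covered |
|---|---|---|---|
| $J_3$ | $Y_1Z_1Y_2Z_2Y_3Z_3Q$ | $d$ | $d$ |
| $J_3$ | $Y_1Z_1Z_3Z_2Y_2Y_3Q$ | $f_3$ | $f_3$; $y_3$ (omit $Y_3$); $z_3$ (omit $Z_3$) |
| $J_2,J_2'$ | $Y_1Z_1RZ_2Y_2Q$ | $x$ | $x$; $d$ (omit $Q$); $w$ (omit $R$) |
| $J_2,J_2'$ | $Y_1Z_1Z_2RQY_2$ | $f_2$ | $f_2$; $y_2$ (omit $Y_2$); $z_2$ (omit $Z_2$) |

Up to symmetry these are all deletions. This proves Theorem 1. ∎

## 4. A criterion for circular-arc graphs

Universal vertices do not affect membership in CA, so assume there are none. Then all halves are nonempty, and
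$$\text{no half is comparable under inclusion with both } g \text{ and } g^*. \tag{1}$$
Let $Z$ be the comparability graph of the distinct halves.

A *representation* of a set $S=S^*$ of halves assigns them half-open arcs with distinct left endpoints. Complementary halves get complementary arcs, and inclusion of halves is equivalent to inclusion of arcs.

The graph $G$ is CA if and only if the set of all its halves has a representation. For sufficiency, give $v$ the arc of $v^+$. Necessity is the existence of normalized models [9] (see also [5]). These are models of a CA graph without true twins or universal vertices in which:

- all endpoints are distinct;
- arcs are nested exactly when the closed neighbourhoods are;
- the arcs of adjacent $u,v$ cover the circle exactly when $u^-\cap v^-=\emptyset$.

Choosing one name for each complementary pair of halves gives a representation.

In particular, **an apex ring with at least four links is minimal non-CA**. In a representation its links would form a hole and cover the circle, leaving no room for the apex. Minimality is Lemma 5.

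*Switching* a graph at a vertex set complements the edges between that set and the rest. Call a graph **good** if some switching of it is a permutation graph, and **bad** otherwise. A permutation graph is the inversion graph of two linear orders, or equivalently an intersection graph of segments between two parallel lines. We use these standard facts about permutation graphs:

- They are closed under complementation and are transitively orientable.
- They have no asteroidal triple and no hole of length at least five.
- A poset whose comparability graph is a permutation graph has dimension at most two.

Goodness is hereditary and invariant under switching and complementation. Moving the first element of one linear order to its end switches that vertex. We can thus make any given vertex first in both orders, and hence isolated. Only one graph in a switching class has this vertex isolated. So **a good graph with an isolated vertex is a permutation graph**. Rotem and Urrutia [13] used switching similarly for circular permutation graphs.

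**Proposition 6.** *A set $S=S^*$ of halves has a representation if and only if $Z[S]$ is good. In particular, $G$ is CA if and only if $Z$ is good.*

*Proof.* Given a representation, cut the circle at a point and order the arcs by left endpoints and by right endpoints. Then $Z[S]$ is the inversion graph switched at the arcs through that point.

Conversely, let $Z[S]$ be good. Choose a minimal $e\in S$ and put $U=\{g\in S:g\supsetneq e\}$. Define an order $<$ on $S$ that agrees with inclusion on $U$ and on $S\setminus U$, and in which
$$g<h\iff h\not\subset g\qquad(g\in U,\ h\notin U). \tag{2}$$
This relation is transitive. Its comparability graph is $Z[S]$ switched at $U$, in which $e$ is isolated. So it has dimension at most two. Choose injections $a,b:S\to(0,1)$ such that $h<g$ exactly when $a(h)>a(g)$ and $b(h)<b(g)$.

The *lifts* of $h$ are the points $(a(h)+k-[h\in U],\ b(h)+k)$ for $k\in\mathbb Z$. We call their coordinates $a,b$ as well. Write $p\sqsubset q$ if $a(p)>a(q)$ and $b(p)<b(q)$. Write $p\prec q$ if both coordinates of $p$ are smaller. By (2), $h\subsetneq g$ exactly when $p\sqsubset q$ for some lifts $p$ of $h$ and $q$ of $g$.

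The lifts of $h$ and $h^*$ therefore alternate in one $\prec$-chain. Let $\iota p$ be the successor of $p$ in this chain. Then $\iota^2$ is translation by $(1,1)$. If $p\sqsubset q$, then $\iota^jq\sqsubset\iota p$ for some odd $j$. The inequalities
$$b(\iota^jq)<b(\iota p)<b(\iota^2p)<b(\iota^2q),\qquad a(\iota^jq)>a(\iota p)>a(p)>a(q)$$
force $j=1$. So $\iota$ reverses $\sqsubset$.

We now arrange that $\iota$ preserves $\prec$. Call a pair of lifts *nested* if it is $\sqsubset$-comparable. Otherwise call it *stable* or *reversed*, according as $\iota$ preserves or reverses its $\prec$-order. These three types are invariant under $\iota$, and distant pairs are stable.

No triangle has all three types. Indeed, suppose $pq$ is reversed, $xq$ is stable and, say, $x\prec q$. Then $x\prec p$ or $\iota x\prec\iota p$, so $xp$ is not nested.

Gallai [6] proved that in a 3-colouring of the edges of a finite complete graph without a three-coloured triangle, some colour forms a disconnected spanning graph. Apply this to the lifts modulo a large translation, giving each pair the type of its closest representatives. The stable pairs form a connected graph. So the graph of nested pairs or the graph of reversed pairs is disconnected, and the same holds before taking the quotient.

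Consider the components of such a disconnected graph. Each is an interval in both coordinate orders. For nested pairs this is immediate. For a reversed pair $pq$ and $x$ outside its component, $xp$ and $xq$ have the same type, and by transitivity the same direction. The map $\iota$ permutes the components. No nonzero power of $\iota$ fixes one, since an interval unbounded in both directions contains every lift.

Choose one component from each $\iota$-orbit.

- In the reversed case, redefine $\prec$ inside the other components by transporting it with the powers of $\iota$.
- In the nested case, let $B$ be the union of the chosen components. Place the sets $\iota^jB$, $j\in\mathbb Z$, one after another in both orders, transporting $\prec$ from $B$.

We obtain two periodic linear orders with the same relation $\sqsubset$, such that $\iota$ preserves $\prec$ and $p\prec\iota p$. Choose new coordinates of period one.

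Give $p$ the interval $[b(\iota^{-1}p),b(p))$. It is properly contained in the interval of $q$ exactly when $p\sqsubset q$. Reducing modulo one gives a representation. ∎

A vertex set $W$ *supports* $S=S^*$ if it contains a name for each complementary pair in $S$, and a witness for every two intersecting (possibly equal) members of $S$. The halves of $G[W]$ with those names then have the same intersections, and hence the same inclusions. So Proposition 6 gives:

**Lemma 7.** *If $W$ supports $S$ and $Z[S]$ is bad, then $G[W]$ is not CA.*

We also need Gallai's list [6] (reproduced in [11]). Up to complementation, a minimal non-permutation graph with at least eight vertices is a hole or arises from an induced path $p_1\dots p_t$ by adding one of the following:

- (a) a vertex $a$ adjacent to $p_2,\dots,p_{t-1}$, where $t$ is even;
- (b) a vertex $a$ adjacent to $p_1,\dots,p_{t-1}$ and a vertex $b$ adjacent to $p_2,\dots,p_t$, where $ab$ is an edge exactly when $t$ is odd;
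- (c) the vertices of (a) or (b), without the parity condition, and one more vertex adjacent exactly to them.

The graphs (a) and (b) with at least seven vertices are not comparability graphs. Limouzy [11] observed that Gallai's families merge under an operation closely related to switching. We need the following form of this.

**Lemma 8.** *Odd holes of length at least nine are bad, and so are the graphs $C_k+K_1$ with $k\geq5$. Up to switching and complementation, every minimal bad graph with at least twelve vertices is one of these.*

*Proof.* The graph $C_k+K_1$ has an isolated vertex and is not a permutation graph. Switching an odd hole to isolate a vertex leaves a graph of type (b) on the other vertices.

Now switch a minimal bad graph to isolate a vertex $e$. The rest is a minimal non-permutation graph. After complementing and switching $e$ if necessary, it is a hole or has type (a), (b) or (c). In the latter cases, switch at $\{a\}$ or $\{a,b\}$. The path closes to a hole, which passes through $e$ if $a,b$ are both present and nonadjacent. In (a) and (b) this hole is odd. In (c) the additional vertex has no neighbour on it. Minimality finishes the proof. ∎

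## 5. Proof of Theorem 2

Let $G$ be a sufficiently large minimal non-CA graph. It has no universal vertex. All $O(1)$ bounds below are absolute and can be read off from the proof.

Choose a smallest set $Y$ of halves with $Z[Y]$ bad. Since $O(|Y|^2)$ vertices support $Y\cup Y^*$, Lemma 7 shows that $|Y|$ is large. By Lemma 8, we can switch and possibly complement $Z$ to get a graph $\Gamma$ with a hole $C=y_1\dots y_m$ such that either

- $Y=C$ and $m$ is odd, or
- $Y=C\cup\{o\}$, where $o$ has no neighbour on $C$.

From now on, adjacency of halves means adjacency in $\Gamma$. Minimality of $Y$ gives:

**(P)** If a set of fewer than $m-1$ halves contains no neighbour of some half outside it, then it induces a permutation graph.

We first locate every half along $C$. The map $h\mapsto h^*$ then produces either an apex ring or a long strand. Finally we bound the part of $G$ outside the strand.

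### 5.1 Positions

**Lemma 9.** *After switching some halves outside $Y$, the neighbours on $C$ of every half lie among three consecutive vertices. Moreover, a half with no neighbour on $C$ is never adjacent to a half with a neighbour on $C$.*

*Proof.* For $h\notin Y$, let $w_i\in\{0,1\}$ record adjacency to $y_i$.

No four pairwise nonconsecutive indices $i,j,k,l$, in cyclic order, have alternating values. Otherwise switch $h$ so that $w_l=0$. By (P), $h$ and the path $C-N[y_l]$ induce a permutation graph. The segment of $y_j$ lies between those of $y_i$ and $y_k$, because each of these two misses the subpath joining the other two. The segment of $h$ cannot cross both without crossing that of $y_j$.

So $w$ has $O(1)$ runs. Switch $h$ so that a longest run consists of zeros. If $h$ has neighbours on $C$, let $[p,q]$ be the complement of this run. Then $w_j=1$ for $p+2\le j\le q-2$. If $q-p\geq3$, replacing $y_{p+1},\dots,y_{q-1}$ by $h$ gives a long hole $C'$ of length $m-(q-p)+2<m$.

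Suppose $q-p\ge20$. The middle run of ones starts at $p$ or $p+2$ and ends at $q$ or $q-2$. After switching $h$, it gives a hole $C''$ with $9\le|C''|<m$ and $|C'|+|C''|\equiv m \pmod 2$. If $m$ is odd, one of these holes is odd. If $o$ exists, it is nonadjacent to $h$ in one of the two switchings. Either way we get a smaller bad set. Hence $q-p<20$.

If $h$ is adjacent to a half $g$ with no neighbour on $C$, then $y_{p-2},y_{q+2},g$ is an asteroidal triple in $\{y_{p-2},\dots,y_{q+2},h,g\}$, contrary to (P). This proves the last assertion.

Finally suppose $q-p\ge3$. By (P), $\{y_{p-1},\dots,y_{q+1},h\}$ has a transitive orientation. It alternates along both induced paths from $y_{p-1}$ to $y_{q+1}$, so $q-p$ is even. Then $C'$, with $o$ if present, is a smaller bad set. ∎

Define the *position* $\pi(h)$ as follows. Put $\pi(y_i)=i$. For other halves, let $\pi(h)$ be the index of a neighbour on $C$, or $\infty$ if there is none. Distances between halves are cyclic distances between their positions. The position $\infty$ has distance $0$ from itself and infinite distance from all others. Halves at distance more than $10$ are **far**.

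Far halves are nonadjacent. If one position is $\infty$, this is Lemma 9. Otherwise an edge between them would give a hole of length between $5$ and $m/2+4$ and a vertex of $C$ with no neighbour on it, contrary to (P).

Let the *colour* $\sigma(h)\in\{0,1\}$ record whether $h$ was switched. The two colours may be interchanged globally. Let $\varepsilon\in\{0,1\}$ record whether $Z$ was complemented, and put $\tau(h)=\sigma(h)+\sigma(h^*)$. Write $\operatorname{cmp}$ and $\operatorname{adj}$ for the indicators of comparability and adjacency. For distinct halves, modulo two,
$$\operatorname{cmp}(h,g)=\operatorname{adj}(h,g)+\sigma(h)+\sigma(g)+\varepsilon, \tag{3}$$
$$\operatorname{adj}(h^*,g^*)=\operatorname{adj}(h,g)+\tau(h)+\tau(g),\qquad \operatorname{adj}(h,h^*)=\tau(h)+\varepsilon. \tag{4}$$

### 5.2 The ring case

**Lemma 10.** *If $\varepsilon=0$ and $\tau=1$ on $C$, then $G$ is an apex ring.*

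*Proof.* Construction (2), applied to $Y$, shows that some switching of $Z[Y]$ is a comparability graph with an isolated vertex. For an odd hole such a switching contains a graph of type (b). So $o$ exists.

By (4), $y_i^*$ is adjacent to $y_i$. Choose $j$ with $y_j^*$ far from $o^*$. Then (4) gives $\tau(o)=1$, so $o^*$ is adjacent to $o$ and has position $\infty$.

Let $e_i$ be the member of $\{y_i,y_i^*\}$ of colour $0$, and define $e_\infty$ likewise from $o$. If two indices are more than $14$ apart, (3) shows that $e_i$ is incomparable with $e_j$ and comparable with $e_j^*$. So either $e_i\cap e_j=\emptyset$ or $e_i\cup e_j=\Omega$.

Among three indices pairwise this far apart, the same alternative holds throughout, since $e_i\cap e_j=\emptyset$ and $e_i\cup e_k=\Omega$ would give $e_j\subseteq e_k$. As $m$ is large, the same alternative holds for all such pairs. Interchanging colours if necessary, it is disjointness.

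By (3) and (1), consecutive $e_i$ intersect. Indeed, they are comparable if $y_i,y_{i+1}$ have the same colour, and otherwise $e_i$ is incomparable with $e_{i+1}^*$. In the intersection graph of $e_1,\dots,e_m$, a shortest cycle with nonzero winding number around $C$ is therefore a long hole. Apply Lemma 4 to it and a vertex inside $e_\infty$. The resulting apex ring is not CA, so it is all of $G$. ∎

From now on assume that Lemma 10 does not apply.

### 5.3 A long path far from its complements

**Lemma 11.** *Fix a constant $L$. If $G$ is large enough, $C$ has a subpath $H$ with at least $L$ vertices such that every member of $H$ is far from every member of $H^*$, and one of the following holds. The $O(1)$ bounds do not depend on $L$.*

1. *$|C\setminus H|=1$, and all of $C^*$ has position $\infty$.*
2. *$|C\setminus H|=O(1)$ and, after reindexing, $y_{-1},y_0,y_1\notin H$. For $j\ne\pm1$, the half $y_j^*$ has finite position and is far from $H$.*
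3. *$\tau$ is constant on $C$, all of $C^*$ has finite position, and $H^*$ comes within distance $O(1)$ of both ends of $H$.*

*Proof.* First suppose $\tau$ is not constant on $C$, and let $y_0$ have a least frequent value. By (4), every $y_j^*$ with $j\neq\pm1$ is joined to $y_0^*$ by a path of length at most two. So its position is within $20$ of $\omega=\pi(y_0^*)$.

If $i,j\ne\pm1$ are both more than $30$ from $\omega$, then $y_i,y_j^*$ are far and so are $y_i^*,y_j$. Hence $\tau(y_i)=\tau(y_j)$ by (4). It follows that $0$ is within $30$ of $\omega$. The indices more than $31$ from $\omega$ give outcome 2.

Now let $\tau$ be constant on $C$. Then $C^*$ is a hole. Either outcome 1 holds or all $f(i)=\pi(y_i^*)$ are finite. In the latter case $f$ changes by at most $10$ at each step. Also $f(f(i))$ is within $2$ of $i$, because $y_{f(i)}^*$ is equal or adjacent to $y_i$.

We claim that some $f(i)$ is more than $D=100L$ from $i$. Suppose not, and call indices *distant* if they are more than $2D+10$ apart.

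*Suppose $\tau=0$.* For distant $i,j$, equation (3) gives
$$\operatorname{cmp}(y_i,y_j)=\operatorname{cmp}(y_i,y_j^*)=\sigma(y_i)+\sigma(y_j)+\varepsilon,$$
which is $0$ by (1). So $\varepsilon=0$ and $\sigma$ is constant on $C\cup C^*$. There is then a path of at most $D+1$ comparabilities from $y_i$ to $y_i^*$, all of whose members are incomparable with some $y_j$ and with $y_j^*$. By Proposition 6 and the minimality of $Y$, these halves and their complements have a representation. Each arc of the path contains exactly one endpoint of the arc of $y_j$. Nested arcs contain the same endpoint and complementary arcs do not, a contradiction.

*Suppose $\tau=1$.* Then $\varepsilon=1$. Let $e_i\in\{y_i,y_i^*\}$ have colour $0$. By (3) and (1), consecutive $e_i$ are incomparable and distant ones are comparable. So an inclusion $e_i\subset e_j$ persists when one index moves by one and the two remain distant. Moving both around $C$ until they exchange places gives a contradiction.

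By the claim, some subpath with $L$ vertices is far from its set of complements. Extend it to a maximal such subpath $H$. Let $y_p$ be the vertex just beyond an end of $H$. By maximality, for some $y_j\in H\cup\{y_p\}$, either $f(j)$ is within $10$ of $p$ or $f(p)$ is within $10$ of $j$. The two properties of $f$ give outcome 3. ∎

Take $L$ large compared with all the $O(1)$ bounds below. By (4), $\tau=\varepsilon$ on $H$. If $y_i,y_j\in H$ have different colours, then (3) makes $y_i$ comparable with $y_j^*$, and hence incomparable with $y_j$. For $\varepsilon=1$ this is impossible for consecutive indices. For $\varepsilon=0$ it is impossible for nonconsecutive ones. So $H$ has a single colour, say $0$. Equation (3) now determines its order.

- If $\varepsilon=0$, exactly the consecutive members are comparable. We may assume $y_i\subset y_{i\pm1}$ for odd $i$, counting along $H$.
- If $\varepsilon=1$, exactly the nonconsecutive members are comparable. Moving one index at a time preserves the direction, so we may assume $y_i\subset y_j$ for $j\ge i+2$.

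The *depth* of a half is its distance from $C\setminus H$ if its position is on $H$, and $0$ otherwise. A half is *central* if its depth exceeds $20$.

**Lemma 12.** *(a) A central half $h$ has $\sigma(h)=0$ and $\tau(h)=\varepsilon$. Its complement is equal or adjacent to a member of $H^*$, has depth $0$, and is incomparable with every central half.*

*(b) Let $J$ be an interval of central positions, and let $g$ be more than $10$ from $J$. Then $g$ contains all halves with position in $J$, is contained in all of them, or is incomparable with all of them.*

*Proof.* (a) Choose $y_j\in H$ far from $h$ and $h^*$. Since $h$ is far from $y_j^*$, (4) gives $\tau(h)=\varepsilon$. Suppose $\sigma(h)=1$. If $\varepsilon=0$, then $h$ is comparable with both $y_j$ and $y_j^*$, contrary to (1). If $\varepsilon=1$ and $i=\pi(h)$, then $h$ is comparable with $y_i$ but with neither $y_{i-11}\subset y_i$ nor $y_{i+11}\supset y_i$, which is impossible. The remaining assertions follow from (3) and (4).

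(b) By (a) and (3), $g$ is comparable with all of these halves or with none. If $\varepsilon=1$, they are connected by incomparable pairs, so the direction is constant. If $\varepsilon=0$ and $h\subset g\subset h'$, then $\sigma(g)=1$. A member of $H$ far from $g,h,h'$ is then comparable with $g$ but with neither $h$ nor $h'$, which is impossible. ∎

### 5.4 Constructing the strand

If a half is adjacent to $y_{i-1}$ and $y_{i+1}$, Lemma 9 shows that it can replace $y_i$, giving another smallest bad set. Every half has at most four neighbours on the new hole, so Lemma 9 holds for that hole with no further switching. We keep the original positions and depths.

Let $I$ be the interval of indices of depth more than $50$. We replace $y_i$ for $i\in I$, in increasing order.

**Case $\varepsilon=0$.** For odd $i$, choose a vertex $s_i$ inside $y_i$ with $s_i^+\not\subseteq y_{i+3}$, and put $h=s_i^+$. For even $i$, choose $s_i$ inside $y_i^*$ with $s_i^+\not\subseteq y_{i+3}^*$, and put $h=s_i^-$.

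Then $h$ is comparable with $y_{i\pm1}$ and incomparable with $y_{i+3}$. If it had colour $1$, it would be adjacent to $y_{i+3}$ and hence central, contrary to Lemma 12. So it has colour $0$, is adjacent to $y_{i\pm1}$, and replaces $y_i$.

Recall that $s_i$ misses $s_j$ exactly when $s_i^+\subseteq s_j^-$. For indices of opposite parity, this holds exactly when they are consecutive. For indices of equal parity it fails, by Lemma 12(a). So the $s_i$ induce an antipath $\Sigma$.

**Case $\varepsilon=1$.** Choose $l_i$ inside $y_i$ with $l_i^+\not\subseteq y_{i+1}$. Since $y_{i-1}\subset y_{i+1}$, the half $l_i^+$ is incomparable with both $y_{i\pm1}$. It is contained in all later members of $H$. By Lemma 9 it therefore has colour $0$, and it replaces $y_i$. The new path still has colour $0$, so it is ordered as before.

After these replacements, choose $r_i$ inside $y_i^*=l_i^-$ so that $r_i^+$ meets $y_{i-1}$. Then $y_j\subseteq r_i^-$ exactly when $j\le i$ and $j\ne i-1$. As before, $r_i^-$ has colour $0$ and is adjacent to $y_{i+1}$, so it is central.

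The first member of $H$ is contained in every $l_i^+$. By (3), the last member of $H$ contains every $r_i^-$. So the $l_i$ form a clique, and so do the $r_i$. Together they induce a staircase $\Sigma$.

In both cases, let $P$ be the path of new halves $y_i$, $i\in I$. The position of the new $y_i$ is within $3$ of $i$, and that of $r_i^-$ is within $14$ of $i$.

**Lemma 13.** *There is a set $B$ of $O(1)$ halves such that $P\cup P^*\cup B$ induces a bad graph and all members of $B\cup B^*$ have depth $O(1)$.*

*Proof.* Let $R$ be the unchanged part of the hole, so that $P\cup R$ is the current hole. We follow the three outcomes of Lemma 11.

*Outcome 1.* Take $B=R$. By Lemma 12(a), the members of $P^*$ have position $\infty$, so one of them can serve as $o$.

In the other outcomes $H^*$ has finite positions, so $o^*$ is not central. We put $o$ into $B$ if it exists.

*Outcome 2.* Put $R$ into $B$. Only $y_1^*$ or $y_{-1}^*$ could violate the depth bound. Suppose $y_1^*$ is central. It is far from $y_0^*$ and $y_2^*$, so (4) gives $\tau(y_0)=\tau(y_2)\ne\varepsilon$. By (4) again, every member of $P^*$ is adjacent to $y_0$ and $y_2$. We use one in place of $y_1$, and omit $y_1$ from $B$. The same applies to $y_{-1}$.

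*Outcome 3.* Here $P^*$ is an induced path whose members have finite position and depth $0$. It comes within $O(1)$ of both ends of $H$. Put into $B$ two end segments of $R$, of length $O(1)$, each reaching a neighbour of $P^*$. Their complements have depth $O(1)$, since $f$ changes by at most $10$ per step.

Let $R'$ be a shortest path between the ends of $R$ within these segments and $P^*$. Then $P\cup R'$ is a long hole, and $o$ has no neighbour on it. It remains to show that $|R'|\equiv|R| \pmod 2$. The two paths share their first and last edges, so it suffices to show that $R\cup P^*$ induces a permutation graph.

This graph has at most $m$ vertices and contains no neighbour of the middle of $P$. By Lemma 9 and (4), its degrees are at most five. If it is not a permutation graph, then (P) and Gallai's list give a hole in it with at least $m-1$ vertices. But then $R$ and $P^*$ overlap in at most one vertex, and all but $O(1)$ members of $P^*$ have three neighbours in this hole, two in $P^*$ and one in $R$. This is impossible. ∎

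### 5.5 The rest of the graph is bounded

Add the two ends of $P$ to $B$. Let $d=O(1)$, with $d\ge100$, bound the depths in $B\cup B^*$. Put $S=P\cup P^*\cup B\cup B^*$. By Lemma 7, no proper subset of $V(G)$ supports $S$.

Any two intersecting members of $S\setminus(B\cup B^*)$ have a witness in $\Sigma$. For an antipath, use $s_i$ inside $s_i^+$ and $s_{i\pm1}$ inside $s_i^-$. For a staircase, use $l_i$ inside $l_i^+$ and $r_i$ inside $l_i^-$.

The *depth of a vertex* is the larger depth of its two halves. If one half is central, its sign and position are the *side* and *position* of the vertex. The two cliques of $\Sigma$ lie on opposite sides. Lemma 12(b), applied to $g$ and $g^*$, gives:

**(U)** If $g$ and $g^*$ are more than $10$ from an interval $J$ of central positions, then all or none of the vertices on a given side with position in $J$ are inside $g$.

**Lemma 14.** *If a vertex $x$ of depth more than $d+100$ is inside $h\in S$, then so is a vertex of $\Sigma$ on the same side within distance $50$ of $x$.*

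*Proof.* For $h\in B\cup B^*$, use (U). Otherwise Lemma 12(a) gives $h=y_j$ if $x$ is on the positive side, and $h=y_j^*$ if it is on the negative side, for some $y_j\in P$. Let $i$ be the position of $x$.

If $\varepsilon=0$, then $|i-j|\le13$ by (3), and $s_j$ or $s_{j+1}$ works. Suppose $\varepsilon=1$. On the positive side, Lemma 12(b) gives $j\ge i-13$, and $l_{i-15}$ works. On the negative side it gives $j\le i+13$, and $r_{i+15}$ works. ∎

**Lemma 15.** *Every vertex of depth more than $d+200$ belongs to $\Sigma$.*

*Proof.* Suppose $x$ is a counterexample. It is not needed as a name. Suppose $x,x'$ is a witness for $h,g\in S$. We find a witness avoiding $x$. We may assume that at least one of $h,g$ lies in $B\cup B^*$.

If both halves of $x'$ are more than $60$ from $x$, take the vertex $s$ inside $h$ given by Lemma 14. By (U), applied to $x'^-$, it touches $x'$.

Otherwise both $x$ and $x'$ have depth more than $d+100$, and by symmetry we may assume $g\in B\cup B^*$. Take $s$ as before. By (U), every strand vertex of depth more than $d+10$ on the side of $x'$ is inside $g$. The vertex $s$ touches one of them, because it touches vertices of both cliques within three indices of its own.

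Thus $V(G)\setminus\{x\}$ supports $S$, a contradiction. ∎

By Lemma 15 and (U), each vertex outside $\Sigma$ is adjacent to all or none of each clique of $\Sigma$, apart from the $O(1)$ strand vertices of depth at most $d+210$. These lie at the two ends of the strand.

Let $W_0$ consist of $\Sigma$ and names for $B$. Classify the other vertices by their neighbourhoods in $W_0$. There are $O(1)$ classes. For every two classes (possibly equal) that contain a touching pair, add one such pair to $W_0$.

The resulting set supports $S$. Indeed, a witness may use $v$ itself for $v^+$ and any vertex missing $v$ for $v^-$, and all the names $v$ lie in $W_0$. So this set is $V(G)$, and only $O(1)$ vertices lie outside $\Sigma$.

After moving one end vertex out of an antipath of odd order, we have $G=T(k)$ for a $c$-template $T$, where $c$ is an absolute computable constant. Enlarge $c$ so that the argument applies to all graphs with more than $5c$ vertices.

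### 5.6 Periodicity and counting

Inclusion between halves is first-order definable from their names. By Proposition 6 and Lemma 8, a graph is non-CA exactly when, up to switching and complementation, $Z$ contains one of finitely many fixed graphs, a long odd hole, or a long hole with an isolated vertex. This is a monadic second-order property of $G$. Hence so is being minimal non-CA.

For a fixed template, $T(k)$ is first-order definable on a bounded number of copies of the linear order $\{1,\dots,k\}$. By Büchi's theorem [1], a monadic second-order property of finite linear orders is recognized by a finite automaton computable from the formula. So
$$A_T=\{k:T(k)\text{ is minimal non-CA}\}$$
is ultimately periodic and can be computed from $T$. Large apex rings have at least four links, so they are minimal non-CA by Section 4. This proves Theorem 2. ∎

*Proof of Corollary 3.* Each template gives at most one graph of each order, and strands are co-bipartite.

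In a large apex ring, the guards are the vertices with exactly two non-neighbours, and the apex is the unique vertex adjacent exactly to the guards. So apex rings on $n$ vertices correspond to tilings of an $(n-1)$-cycle by pieces of length one (edges) and two (gaps), up to rotation and reflection. There are $(1+o(1))\varphi^{n-1}$ tilings, and $O(n\varphi^{n/2})$ of them have a nontrivial symmetry. Dividing by $2(n-1)$ gives the formula. ∎
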